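\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CO}{{\cal O}}
\newcommand{\OE}{}
\renewcommand{\OE}{\mathrm{OE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\pagestyle{myheadings}\markright{A CONVERSE THEOREM FOR IHARA ZETA FUNCTIONS}

\title{A converse theorem for Ihara zeta functions\\ of infinite weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
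\maketitle

{\bf Abstract:}
We determine all functions which occur as Ihara zeta functions of weighted graphs of finite total weight.
Besides constraints of Perron--Frobenius type there is exactly one condition, the convergence of a logarithmic integral.
We also solve the same problem on the fixed graph $\Z^d$ for $d\ge3$.

\tableofcontents

\section*{Introduction}

Ihara's zeta function first appeared in the study of discrete subgroups of $p$-adic groups \cite{Ihara}.
Through the work of Serre, Sunada, Hashimoto and Bass \cite{Serre,Sunada,Hashimoto,Bass} it became an invariant of finite graphs,
$$
Z(u)=\prod_c\left(1-u^{l(c)}\right)^{-1}=\det(1-uT)^{-1},
$$
where $c$ ranges over the prime cycles and $T$ is the non-backtracking operator.
Much of the theory concerns the position of the poles \cite{ST,KS}.
They govern the distribution of prime cycles, they satisfy a Riemann hypothesis on a regular graph exactly when the graph is Ramanujan, and on certain arithmetic graphs the non-trivial ones are the zeros of a Hasse--Weil zeta function.

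There are several theories for infinite graphs, based on von Neumann traces or on finite approximation \cite{CM,GZ,GIL}.
Deitmar \cite{Deitmar} keeps the full Euler product by giving the oriented edges positive weights of finite sum.
Then $T$ is of trace class and $1/Z$ is its Fredholm determinant, an entire function.
Related constructions for tree lattices are studied in \cite{DK,Kwon}.
The poles of these functions are hard to locate, and \cite{Deitmar} leaves this open already for weights on the Cayley graph of $\Z^d$.
One is led to ask which laws they obey at all, that is, which entire functions are of the form $1/Z$.

For finite non-negative matrices the corresponding question was answered by Boyle and Handelman \cite{BH}: a finite list of non-zero numbers is the non-zero spectrum of a primitive matrix if and only if it has a strictly dominant element, its power sums $N_m$ are non-negative, and $N_m>0$ implies $N_{km}>0$ for all $k$.
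Kim, Ormes and Roush \cite{KOR} settled the integral case, and Laffey \cite{Laffey} gave a constructive proof when $N_m>0$ for $m\ge2$.
These results concern finite spectra and directed graphs.
For infinite spectra, J\'ez\'equel \cite{Jezequel} realizes a wide class of entire functions as dynamical determinants, with weights depending on entire orbits.
In another direction, \cite{Markov} obtains an irreducible infinite stochastic matrix with one-point spectrum by successive finite extensions.

In this paper the question is answered completely for Deitmar's zeta functions.
Leaving aside graphs with at most one circuit, an entire function $F$ with $F(0)=1$ is of the form $1/Z$ if and only if $F\equiv1\bmod u^3$, it satisfies the conditions of Boyle and Handelman up to a period, and
$$
\int_1^\infty\log\max_{|u|=r}|F(u)|\,\frac{dr}{r^2}<\infty.
$$
The last condition is strictly stronger than summability of the eigenvalues of $T$. A logarithmic loss of this kind also occurs in Kalton's theorem on sums of commutators \cite{Kalton}.
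The graph can always be taken regular of any valency $\ge3$.
For $d\ge3$ we further show that the graph $\Z^d$ imposes no restriction beyond the lengths of its cycles.
It follows that no Riemann hypothesis, functional equation or Weyl law holds throughout this class.
It also follows that Riemann's function $\xi(\frac12+\sqrt u)$, multiplied by a polynomial of degree five, is the reciprocal zeta function of a cubic graph.

The proof starts, as in \cite{KOR}, by dividing $F$ by simple determinants until one minus the quotient has non-negative coefficients, and by encoding polynomials as families of paths.
The theorem of Boyle and Handelman is not used.
Two new difficulties arise.
Infinitely many poles must be placed with finite total weight and bounded valency.
Moreover, each edge must have positive weight in both directions, which creates unwanted cycles whose effect has to be cancelled exactly.
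Both are handled by an iteration in which a small network corrects the current error, becomes part of the graph, and passes the task on to a smaller network.

As in \cite{Deitmar}, the two orientations of an edge may have different weights, and the construction depends on this.
We do not treat symmetric weights or the graph $\Z^2$, and we do not compute the spectra of the particular weights proposed in \cite{Deitmar}.

\section{Weighted graphs}

\begin{definition}
A \emph{graph} $X$ is connected, has no loops or multiple edges, and has bounded valency.
Its set of oriented edges is $\OE$, and $e^{-1}$ is the reverse of $e$.
A \emph{path} $\gamma=(e_1,\dots,e_n)$ is a sequence of consecutive oriented edges, of length $l(\gamma)=n$.
It is \emph{reduced} if $e_{j+1}\ne e_j^{-1}$ for all $j$.
A \emph{closed geodesic} is a closed reduced path with $e_1\ne e_n^{-1}$.
\end{definition}

\begin{definition}
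A \emph{weight} is a summable function $w:\OE\to(0,\infty)$.
If the value zero is allowed we speak of a \emph{semi-weight}.
We put $w(\gamma)=w(e_1)\cdots w(e_n)$.
Throughout we fix a number $0<s\le1$ and write
$$
w_s(X)=\sum_{e\in\OE}w(e)^s.
$$
The setting of \cite{Deitmar} is $s=1$.
\end{definition}

The operator $T$ on $\ell^2(\OE)$ is given by $Te=\sum w(e')e'$, summed over all $e'$ for which $(e,e')$ is a reduced path.
By \cite[Section 1]{Deitmar} it is of trace class, and $F_X=1/Z_X$ satisfies
\begin{equation}\label{eq:det}
F_X(u)=\det(1-uT)=\exp\Big(-\sum_{m\ge1}N_m\frac{u^m}m\Big)
\end{equation}
for small $u$, where $N_m$ is the sum of the weights of all closed geodesics of length $m$.
The same holds for semi-weights.
For any power series $F$ with $F(0)=1$ we define $N_m(F)$ by the last expression in \eqref{eq:det}.

We will use the usual first return formula.
Let $h(u)=\sum w(\gamma)u^{l(\gamma)}$, summed over the closed geodesics which begin with a given edge $e$ and contain it only once.
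The closed geodesics through $e$ contribute $\sum_kh^k/k$ to $-\log F_X$, so
\begin{equation}\label{eq:return}
F_X=(1-h)\cdot F_X\big|_{w(e)=0}.
\end{equation}

\begin{definition}\label{def:adm}
An entire function $F$ with $F(0)=1$ is \emph{admissible of period} $p\ge1$ if the following hold.
\begin{itemize}
\item[(i)] $\int_1^\infty\log\max_{|u|=r}|F(u)|\,r^{-1-s}\,dr<\infty$.
\item[(ii)] The numbers $N_m=N_m(F)$ are non-negative, $N_1=N_2=0$, and $N_m>0$ implies $N_{km}>0$ for all $k\ge1$.
\item[(iii)] $F(u)=G(u^p)$, where the entire function $G$ has exactly one zero of least modulus, and this zero is simple.
\end{itemize}
\end{definition}

A tree has $F_X=1$.
A graph with exactly one circuit, of length $n\ge3$, has $F_X=(1-\alpha u^n)(1-\beta u^n)$, and all $\alpha,\beta>0$ occur.
Every other graph has non-abelian fundamental group.

\begin{theorem}[Converse theorem]\label{thm:main}
A function $F$ equals $1/Z_X$ for a weighted graph $X$ with non-abelian fundamental group and $w_s(X)<\infty$ if and only if $F$ is admissible.
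In that case, for every $q\ge2$ one can choose $X$ to be $(q+1)$-regular with fundamental group of infinite rank.
\end{theorem}

\begin{theorem}[Converse theorem for $\Z^d$]\label{thm:lattice}
Let $X$ be the standard Cayley graph of $\Z^d$, where $d\ge3$.
A function $F$ equals $1/Z_X$ for a weight with $w_s(X)<\infty$ if and only if $F$ is admissible of period two and $N_{2m}(F)>0$ for all $m\ge2$.
\end{theorem}

\section{Necessary conditions}

\begin{lemma}\label{lem:irred}
If $\pi_1(X)$ is non-abelian, then any two oriented edges which lie on closed geodesics lie on a common closed geodesic.
\end{lemma}

\begin{proof}
Choose a finite connected subgraph with non-abelian fundamental group which contains both geodesics, and delete vertices of valency one until none is left.
In a finite connected graph of minimal valency $\ge2$ which is not a circuit, every oriented edge can be joined to every other by a reduced path \cite{KS}.
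\end{proof}

\begin{proposition}\label{prop:nec}
If $\pi_1(X)$ is non-abelian and $w_s(X)<\infty$, then $F_X$ is admissible. Its period is the greatest common divisor of the lengths of the closed geodesics.
\end{proposition}

\begin{proof}
Condition (ii) is clear from \eqref{eq:det}.
Since there are no loops, $Te$ is orthogonal to $e$.
Hadamard's inequality, applied to finite compressions of $T$, therefore gives
$$
|F_X(u)|\le\prod_e\left(1+|u|^2\norm{Te}^2\right)^{1/2}.
$$
The integral $\int_0^\infty\log(1+r^2x^2)r^{-1-s}dr$ is a finite constant times $x^s$, and $\sum_e\norm{Te}^s$ is at most $w_s(X)$ times the maximal valency. This proves (i).

Let $\CO$ be the set of oriented edges on closed geodesics, and let $T_0$ be the compression of $T$ to $\ell^2(\CO)$.
It has the same determinant as $T$, has spectral radius $\lambda>0$, and is irreducible by Lemma \ref{lem:irred}.
By the Krein--Rutman theorem \cite{KR}, a compact non-negative matrix of positive spectral radius has a non-negative eigenvector for that radius.
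So there is $\psi\ge0$ with $T_0^*\psi=\lambda\psi$, and irreducibility makes $\psi$ strictly positive.

Fix $e\in\CO$ and let $T_1$ be the compression to $\ell^2(\CO\setminus\{e\})$.
If $T_1$ also had spectral radius $\lambda$, we would get a non-zero $v\ge0$ with $v(e)=0$ and $T_0v\ge\lambda v$.
Pairing with $\psi$ gives $T_0v=\lambda v$, so $v$ is strictly positive, a contradiction.
Hence the second factor in \eqref{eq:return} has no zero in $|u|\le1/\lambda$.
It follows that $h$ is holomorphic near this disc and that $h(1/\lambda)=1$.

Let $p$ be the greatest common divisor of the exponents in $h$. By irreducibility, it is that of the lengths of all closed geodesics, so $F_X$ is a function of $u^p$.
As $h$ has non-negative coefficients, the solutions of $h(u)=1$ in the disc are those of $u^p=\lambda^{-p}$, and they are simple.
This proves (iii).
\end{proof}

The lengths of the closed geodesics in $\Z^d$ are $4,6,8,\dots$, so necessity is established in both theorems.

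\section{An algebra of entire functions}

From now on we fix $p\ge1$ and put $t=u^p$ and $\sigma=s/p$.
We also fix integers $2\le L_0\le L$, to be specified later.

\begin{definition}
For an entire function $g=\sum g_mt^m$ with real coefficients, let $g^*(r)=\sum|g_m|r^m$ and
$$
\norm g=\int_1^\infty\log(1+g^*(r))\,r^{-1-\sigma}\,dr.
$$
Let $\CA$ be the set of all such $g$ with $\norm g<\infty$, and let $\CA_0=t^{L_0}\CA$.
For $g\in\CA_0$ let $I(g)$ be the same integral taken over $(0,\infty)$.
\end{definition}

Cauchy's estimate gives $g^*(r)\le2\max_{|t|=2r}|g(t)|$.
Thus the function $G$ of Definition \ref{def:adm} lies in $\CA$.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[\rm(a)] With the metric $\norm{g-h}$, the set $\CA$ is a topological ring, and convergence in $\CA$ implies locally uniform convergence. Each element is the limit of its Taylor polynomials. On polynomials of bounded degree the topology is the usual one. The function $I$ is finite and continuous on $\CA_0$.
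\item[\rm(b)] If $C\ge1$ and $h^*(r)\le Cg^*(Cr)$ for $r\ge1$, then $\norm h\le C^2\norm g$.
\item[\rm(c)] Let $\pi\ne0$ be a real polynomial. Every $g\in\CA$ is of the form $g_0+\pi h$, where $g_0$ is a polynomial of degree less than $\deg\pi$ and $h\in\CA$. There are arbitrarily small $\zeta\in\CA$ for which $g+\pi\zeta$ is a polynomial.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\norm{g+h}$ and $\norm{gh}$ are at most $\norm g+\norm h$, and one has $\norm g\ge r^{-\sigma}\log(1+g^*(r))$ for $r\ge1$.
If $h_n\to0$, then $gh_n\to0$.
Indeed, the integral over $[1,R]$ tends to zero, while the integral over $[R,\infty)$ is at most $\norm{h_n}$ plus the tail of the integral for $g$.
So multiplication is continuous.
The assertions on polynomials follow by dominated convergence, and $|I(g)-I(h)|\le I(g-h)\le\norm{g-h}+(g-h)^*(1)$.

Part (b) follows from $\log(1+Cx)\le C\log(1+x)$.
In (c), let $g_0$ interpolate $g$ at the zeros of $\pi$, with multiplicities.
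Then $h$ is entire, and $h^*(r)=O((g-g_0)^*(2r))$ for large $r$, so $h\in\CA$.
For $\zeta$ take a Taylor polynomial of $h$ minus $h$.
\end{proof}

Paths only produce series with non-negative coefficients.
The next lemma obtains an open set of functions from such series.

\begin{definition}\label{def:pos}
A \emph{loop polynomial} is a polynomial $f=1-\varphi$, where $\varphi=\sum_{j=L}^k\varphi_jt^j$ has non-negative coefficients and $\varphi_L,\varphi_k>0$.
For $M=\sum\nu_mt^m\in\CA_0$ write
$$
\frac Mf=\sum_mq_mt^m,\qquad g_m=\sum_{j\ge1}\varphi_k^{-j}|\nu_{m+jk}|.
$$
We call $M$ \emph{$f$-positive of index} $n\ge L+k$ if $q_m>0$ for $L_0\le m<n$ and $q_m>g_m$ for $n-k\le m<n$.
In that case we put
$$
H=\sum_{m<n}q_mt^m+\sum_{m\ge n}g_mt^m,\qquad K=M-fH.
$$
An $f$-positive function always comes with a chosen index, which is kept when the function is perturbed.
\end{definition}

\begin{lemma}\label{lem:cone}
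The $f$-positive functions of index $n$ form an open subset of $\CA_0$.
On this set, $H\in\CA_0$ and $K\in t^{2L}\CA$ depend continuously on $M$ and have non-negative coefficients.
If $M$ is a polynomial, then so are $H$ and $K$.
\end{lemma}

\begin{proof}
Let $g_M=\sum_{m\ge0}g_mt^m$.
If $\varphi_kr^k\ge2$, then
$$
g_M^*(r)\le M^*(r)\sum_{j\ge1}(\varphi_kr^k)^{-j}\le M^*(r).
$$
Moreover $(g_M-g_{M'})^*\le g^*_{M-M'}$.
By Lemma \ref{lem:alg}(b), the map $M\mapsto g_M$ is continuous with values in $\CA$. It takes polynomials to polynomials.
It remains to examine the coefficients $K_m$ of $K=M-H+\varphi H$.
They vanish for $m<n$, and $n\ge2L$.
For $m\ge n$ we have $H_{m-k}\ge g_{m-k}$, hence
$$
K_m\ge\nu_m-g_m+\varphi_kg_{m-k}=\nu_m+|\nu_m|\ge0.
$$
\end{proof}

\begin{example}\label{ex:omega}
Let $\omega=t^{L_0}+t^{L_0+1}+\dots+t^{2L-1}$ and $\eps>0$.
For $M=\eps\omega$ and any loop polynomial $f$, we have $q_m>0$ for all $m\ge L_0$ and $g_m=0$ for $m\ge L$.
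So $\eps\omega$ is $f$-positive of index $L+k$, and $H,K$ are proportional to $\eps$.
\end{example}

\begin{definition}
Let $\rho>0$, and let $f,g$ be holomorphic near the disc $|t|\le\rho$, with real coefficients.
The pair $(f,g)$ is \emph{dominant} if $f$ has exactly one zero $R$ in the disc, this zero is simple and lies in $(0,\rho)$, one has $g(R)\ne0$, and the coefficients of $g/f$ are positive in all degrees $\ge L_0$.
\end{definition}

\begin{lemma}\label{lem:dom}
Dominance is an open condition for the supremum norm on the disc.
If $f$ is a loop polynomial, $M\in\CA_0$ and $(f,M)$ is dominant, then $M$ is $f$-positive.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem and symmetry, the zero $R$ persists under perturbation and stays real.
By the residue theorem the coefficients of $g/f$ are
$$
q_m=\gamma R^{-m}+O(\rho^{-m}),\qquad\gamma=-\frac{g(R)}{Rf'(R)},
$$
locally uniformly in $(f,g)$.
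For a dominant pair, $\gamma>0$.
So $q_m>0$ persists for all large $m$ simultaneously, and it persists for the finitely many others by continuity.
The second claim holds because $g_m^{1/m}\to0$ in Definition \ref{def:pos}.
\end{proof}

The following computation is known from the theory of discrete self-decomposable distributions \cite{SvH}.

\begin{lemma}\label{lem:mono}
Let $0=c_0\le c_1\le c_2\le\dots\le1$.
Then the coefficient of $t^m$ in $1-\exp(-\sum_{j\ge1}c_jt^j/j)$ is at least $(c_m-c_{m-1})/m$.
\end{lemma}

\begin{proof}
The exponential $g$ equals $(1-t)\Pi$, where $\Pi=\exp(\sum(1-c_j)t^j/j)$ has non-negative coefficients and constant term one.
The claim follows from
$$
-tg'=\Big(\sum_jc_jt^j\Big)(1-t)\Pi=\Big(\sum_j(c_j-c_{j-1})t^j\Big)\Pi.
$$
\end{proof}

We will need Bezout coefficients which remain bounded under perturbations that raise the degree.

\begin{lemma}\label{lem:bezout}
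Let $D,E\in\R[t,\eps]$ be coprime in $\R(\eps)[t]$, and assume that their values at $\eps=0$ are coprime in $\R[t]$.
Then for small $\eps$ one has $U_\eps D+V_\eps E=1$, with polynomials $U_\eps,V_\eps$ of bounded degree depending continuously on $\eps$.
\end{lemma}

\begin{proof}
The ideal $(D,E)$ of $\R[t,\eps]$ contains an element $1-\eps S$ and an element $\eps^kr(\eps)$ with $r(0)\ne0$.
So it contains $r=r\cdot(1-\eps^kS^k)+\eps^kr\cdot S^k$.
Now divide by $r(\eps)$.
\end{proof}

\section{Blocks and wirings}

\begin{definition}
A \emph{block} is a finite graph $X$ with non-abelian fundamental group and two distinct vertices $a,b$, the \emph{terminals}, such that all closed geodesics and all reduced paths from $a$ to $b$ have length divisible by $p$.
Some oriented edges may be \emph{frozen}, which means that they carry prescribed positive weights.
The weights $x=(x_e)$ of the other oriented edges are \emph{free}.
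We define $P=P_X$ and $Q=Q_X$ by
$$
P(t;x)=F_X(u),\qquad \frac{Q(t;x)}{P(t;x)}=\sum_\gamma w(\gamma)u^{l(\gamma)},
$$
where $\gamma$ ranges over the reduced paths from $a$ to $b$.
\end{definition}

By Cramer's rule, $P$ and $Q$ lie in $\R[t,x]$.
Each $x_e$ occurs in only one row of $T$, so $P$ has degree at most one in it.

\begin{lemma}\label{lem:generic}
Assume that for every $t_0\in\C$ the polynomial $P(t_0;x)$ in $x$ is non-zero.
Then the ideal $(P,Q)$ of $\R[t,x]$ contains a non-zero polynomial $\varrho(x)$.
\end{lemma}

\begin{proof}
We show that $P$ is irreducible.
Suppose $P=gh$ with non-constant factors.
As $P(0;x)=1$, we may assume $g(0;x)=h(0;x)=1$.
By hypothesis, neither factor lies in $\R[t]$.
So $g$ involves a variable $x_e$, which then does not occur in $h$, and $h$ involves a variable $x_{e'}$ not occurring in $g$.
Hence no monomial of $\log P=\log g+\log h$ is divisible by $x_ex_{e'}$.
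But $e$ and $e'$ lie on closed geodesics, since their variables occur in $P$.
By Lemma \ref{lem:irred} they lie on a common one, which contributes such a monomial to \eqref{eq:det}.
All contributions have the same sign, so this is a contradiction.

There are arbitrarily long reduced paths from $a$ to $b$, so $P$ does not divide $Q$.
By Gauss's lemma, $P$ and $Q$ are coprime in $\R(x)[t]$, and the claim follows on clearing denominators.
\end{proof}

\begin{definition}
Let $X\subset X'$ be blocks with the same frozen edges and with terminals $a,b$ and $a',b'$.
A \emph{wiring of depth $n\ge L$ with constant $C$} consists of vertices $y,z$ such that $y,z,a',b'$ are distinct and outside $X$, together with paths without repeated edges, called \emph{routes}.
A route of length $pm$ has \emph{degree} $m$.
There is exactly one route
\begin{itemize}
\item of degree $L$ for each of the types $b\to z$, $a'\to z$, $z\to y$;
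\item of each degree $L_0\le m\le n$ for the type $z\to z$;
\item of each degree $L\le m\le n$ for each of the types $z\to a$, $z\to b'$, $y\to y$, $y\to z$, $y\to a$, $y\to b'$.
\end{itemize}
We call $a,b,y,z,a',b'$ the \emph{nodes} and require the following.
\begin{itemize}
\item[(W1)] Inner vertices of routes are neither nodes nor in $X$. No edge is used in both orientations. Every path which follows oriented edges of routes from one node to the next node is itself a route. The routes leaving $z$ share their first edge, and so do those leaving $y$.
\item[(W2)] Every route has an edge which lies on no other route.
\item[(W3)] For each $m$, the routes of degree $\le m$ together use at most $Cm$ edges.
\end{itemize}
\end{definition}

\begin{definition}\label{def:cost}
Let $\mu=\eta t^L$ with $\eta>0$, let $f=1-\varphi$ be a loop polynomial, and let $M=(M_1,M_2,M_3)$ consist of $f$-positive functions $M_i=fH_i+K_i$.
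To the ten types of routes we assign the following series:
$$
\begin{array}{llll}
b\to z:\ \mu,&a'\to z:\ \mu,&z\to y:\ \mu,&y\to y:\ \varphi,\\[2pt]
z\to z:\ H_1,&z\to a:\ \mu H_2,&z\to b':\ \mu H_3,\\[2pt]
y\to z:\ K_1/\mu,&y\to a:\ K_2,&y\to b':\ K_3.
\end{array}
$$
If $h$ is their sum, the \emph{cost} is $\kappa(\mu,f,M)=I(h)$.
The cost of a pair $(M_1,M_2)$ is defined in the same way, with $H_3=K_3=0$.
\end{definition}

By Lemma \ref{lem:cone}, the cost is continuous in $M$.

\begin{lemma}\label{lem:wiring}
Let $X$ carry a weight, and assume that the $M_i$ are polynomials.
Given a wiring of depth at least $\deg h$, the weight extends to a semi-weight on $X'$ with
$$
P_{X'}=P_X(f-M_1)-\mu^2Q_XM_2,\qquad Q_{X'}=\mu^2P_XM_3
$$
and $w_s(X')\le w_s(X)+3C\kappa(\mu,f,M)$.
\end{lemma}

\begin{proof}
Write $h=\sum h_mt^m$ and $\lambda_m=\max_{j\ge m}h_j^{1/j}$.
Give an oriented edge of a route the weight $\lambda_m^{1/p}$, where $m$ is the least degree of a route through it.
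Give all other new oriented edges weight zero.
A route of degree $m$ now has weight at least $\lambda_m^m\ge h_m$.
By lowering the weight of the edge in (W2), we make the weight of each route equal to the corresponding coefficient of the series of its type.

As $\lambda_m$ is non-increasing, (W3) shows that $w_s$ has grown by at most $C\sum_{m\ge1}\lambda_m^\sigma$.
Write $\mathrm e=\exp(1)$.
If $\lambda_m>\mathrm e/r$, then $h^*(r)>\mathrm e^m$.
So at most $\log(1+h^*(r))$ indices $m$ have this property, and
$$
\sum_m\lambda_m^\sigma=\sigma\mathrm e^\sigma\int_0^\infty\#\{m:\lambda_m>\mathrm e/r\}\,r^{-1-\sigma}dr\le3I(h).
$$

By (W1), a reduced path of non-zero weight between nodes is a concatenation of routes and reduced paths in $X$, and no backtracking can occur at the junctions.
We apply \eqref{eq:return} to the edge leaving $z$.
A closed geodesic of non-zero weight avoiding this edge lies in $X$ or consists of routes $y\to y$. So the second factor in \eqref{eq:return} is $P_Xf$.
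The first return series is
$$
h_z=H_1+\frac{K_1}f+\Big(\mu H_2+\frac{\mu K_2}f\Big)\frac{Q_X}{P_X}\,\mu
=\frac{M_1}f+\frac{\mu^2Q_XM_2}{P_Xf}.
$$
This gives $P_{X'}$.
The paths from $a'$ to $b'$ sum to $\mu(1-h_z)^{-1}\mu M_3/f$, which gives $Q_{X'}$.
\end{proof}

\section{The iteration}\label{sec:iter}

Let $F(u)=G(t)$ be admissible of period $p$, and put $n_m=N_m(G)=N_{pm}(F)/p$.
The least zero $t_0$ of $G$ is real, and it is positive because $0\le n_m\sim t_0^{-m}$.
Multiplying all weights by a constant rescales $u$, so we may assume $t_0=1$.

Choose $\rho>1$ such that $G$ has no other zero in $|t|\le\rho$, and choose $1/\rho<\theta<1$.
Since $n_m=1+O(\rho^{-m})$, we can fix $L\ge36$ such that $n_{L-1}>0$ and the sequence
$$
c_m=n_m-\theta^m,\qquad m\ge L,
$$
is positive and strictly increasing. Its limit is one.
Let $2\le L_0\le L$ be such that $n_m>0$ for all $m\ge L_0$.
Put $c_m=0$ for $m<L_0$, and choose the remaining terms so that $0<c_{L_0}<\dots<c_L$ and $c_m<n_m$ for $L_0\le m<L$.
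Set
$$
P_\infty=\exp\Big(-\sum_{m<L}(n_m-c_m)\frac{t^m}m\Big).
$$

\begin{definition}
A family $\CB$ of blocks of uniformly bounded valency is \emph{adapted} to $G$ if the following hold.
\begin{itemize}
\item[(A1)] $P_X(t;x)\equiv G\bmod t^{L_0}$ for all $X\in\CB$ and all $x$.
\item[(A2)] Every $X\in\CB$ satisfies the hypothesis of Lemma \ref{lem:generic}.
\item[(A3)] For every $X\in\CB$ and $n\ge L$ we are given a block $X'\supset X$ in $\CB$ with a wiring of depth $n$. Its constant $C$ does not depend on $X$ or $n$.
\item[(A4)] $P_\infty$ is a locally uniform limit of polynomials $P_X(t;x)$ with $X\in\CB$ and $x\ge0$.
\end{itemize}
\end{definition}

In this section we assume that an adapted family is given.

\begin{definition}
A \emph{stage} consists of a block $X\in\CB$ with a weight, a monomial $\mu=\eta t^L$ with $\eta>0$, a loop polynomial $f$, and $f$-positive functions $M_1,M_2$, such that $P_X$ and $G$ have no common zero and
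\begin{equation}\label{eq:stage}
G=P_X(f-M_1)-\mu^2Q_XM_2.
\end{equation}
Its \emph{cost} is $\kappa(\mu,f,(M_1,M_2))$.
\end{definition}

We call free weights $x$ \emph{generic} if $\varrho(x)\ne0$, with $\varrho$ as in Lemma \ref{lem:generic}, and $P_X(t_j;x)\ne0$ for every zero $t_j$ of $G$.
By (A2) this excludes countably many proper algebraic sets, so generic weights are dense.

\begin{lemma}\label{lem:start}
A stage exists.
\end{lemma}

\begin{proof}
In this proof, closeness and dominance refer to the disc $|t|\le\rho$.
Consider the entire functions
$$
f_\infty=(1-\theta t)\exp\Big(\sum_{m<L}\frac{\theta^mt^m}m\Big),\qquad g_\infty=f_\infty-\frac G{P_\infty}.
$$
Near zero, $f_\infty=\exp(-\sum_{m\ge L}\theta^mt^m/m)$.
So by Lemma \ref{lem:mono}, applied in the variable $\theta t$, its Taylor polynomials of order $\ge L$ are loop polynomials.
By the same lemma,
$$
\frac{g_\infty}{f_\infty}=1-\exp\Big(-\sum_mc_m\frac{t^m}m\Big)
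$$
has positive coefficients in all degrees $\ge L_0$.
As $G(1/\theta)\ne0$, the pair $(f_\infty,g_\infty)$ is dominant.

By Lemma \ref{lem:dom} and (A4), we can choose a loop polynomial $f$ close to $f_\infty$ and a block $X\in\CB$ with generic positive weights such that $P=P_X$ has no zero in the disc and $(f,f-G/P)$ is dominant.
Put $Q=Q_X$ and $\mu=t^L$. Then $tQ$ is invertible modulo $P$.

For $\eps>0$ and $n\ge L$, let $r_n$ be the polynomial of degree less than $\deg P$ for which $M_2=\eps\omega+t^nr_n$ satisfies
$$
G+\mu^2QM_2\equiv0\bmod P.
$$
Then $r_{n+1}=t^{-1}r_n$ in $\R[t]/(P)$.
Multiplication by $t^{-1}$ on this space has spectral radius less than $1/\rho$, so $t^nr_n\to0$ on the disc.
The pair $(f,\eps\omega)$ is dominant by Example \ref{ex:omega}.
Put
$$
M_1=f-\frac{G+\mu^2QM_2}P.
$$
This lies in $\CA_0$ by Lemma \ref{lem:alg}(c) and (A1).
If we choose first $\eps$ small and then $n$ large, both $(f,M_1)$ and $(f,M_2)$ are dominant.
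So $M_1,M_2$ are $f$-positive, and \eqref{eq:stage} holds.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:step}
Let a stage with block $X$ and cost $\kappa$ be given, and let $\delta>0$.
Then there is a stage of cost less than $\delta$ whose block $X'$ arises from $X$ by {\rm(A3)}, whose weight is at least the given weight on every oriented edge of $X$, and which satisfies
$$
w_s(X')<w_s(X)+3C\kappa+\delta,\qquad\norm{P_{X'}-G}<\delta.
$$
\end{lemma}

\begin{proof}
Write $P=P_X$ and $Q=Q_X$, and for $M\in\CA_0^3$ put
$$
\Phi(M)=P(f-M_1)-\mu^2QM_2.
$$
By \eqref{eq:stage}, a common zero of $P$ and $\mu^2Q$ would be a zero of $G$.
So there are polynomials $U,V$ with $UP+V\mu^2Q=1$.
For $\xi\in\CA_0$, to \emph{add $\xi$ to $\Phi$} shall mean to replace $(M_1,M_2)$ by $(M_1-U\xi,M_2-V\xi)$.

We begin with the given $M_1,M_2$ and with $M_3$ a small positive multiple of $\omega$.
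Then $\Phi(M)=G$, the $M_i$ are $f$-positive, and
\begin{equation}\label{eq:open}
3C\kappa(\mu,f,M)<3C\kappa+\delta,\qquad\norm{\Phi(M)-G}<\delta.
\end{equation}
Both $f$-positivity and \eqref{eq:open} are open conditions.
We change $M$ finitely many times, always by amounts small enough to preserve them.

\medskip
\emph{Step 1: the new data.}
For $\eta'>0$ put $\mu'=\eta't^L$, $f'=1-\mu'$ and $M'=\eta'^2\omega$. Here primes do not denote derivatives.
The function $M'$ is $f'$-positive of index $2L$, and its parts $H,K$ are polynomials of bounded degree with coefficients $O(\eta'^2)$.
So $\kappa(\mu',f',(M',M'))<\delta$ for small $\eta'$.
Let
$$
D=f'-M',\qquad E=\mu'^2M'\mu^2P.
$$
At $\eta'=0$ we have $D=1$ and $E=0$.
In particular, $D\in\R[t,\eta']$ has no non-constant factor in $\R[t]$, whereas $E$ is a power of $\eta'$ times a non-zero element of $\R[t]$.
So Lemma \ref{lem:bezout} applies and gives $U'D+V'E=1$, with $U',V'$ continuous at $\eta'=0$.

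The function $\Delta=G-GD+M_3E$ lies in $\CA_0$ and tends to zero with $\eta'$.
Add $U'\Delta$ to $\Phi$ and $-V'\Delta$ to $M_3$.
For small $\eta'$ these changes are small, and afterwards
\begin{equation}\label{eq:hand}
G=\Phi(M)D-M_3E.
\end{equation}
We fix such an $\eta'$. By avoiding a countable set we also ensure that $D$ and $G$ have no common zero.

\medskip
\emph{Step 2: making $M_3$ a polynomial.}
For $\xi\in\CA_0$, equation \eqref{eq:hand} is preserved if we add $D\xi$ to $M_3$ and $E\xi$ to $\Phi$.
By Lemma \ref{lem:alg}(c) with $\pi=t^{L_0}D$, a small change of this kind makes $M_3$ a polynomial.
We make a second such change, with $\xi$ a small real multiple of $t^{L_0}$.
For all but countably many multiples, $M_3$ then has no common zero with $G$.

\medskip
\emph{Step 3: making $M_1,M_2$ polynomials.}
Put $Q'=\mu^2PM_3$ and $\pi=t^{L_0}\mu'^2Q'$.
By Lemma \ref{lem:alg}(c) we replace $M_1,M_2$ by polynomials $M_i+\pi\zeta_i$ with small $\zeta_i$.
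This changes $\Phi(M)$ by $\pi\zeta$, where $\zeta=-P\zeta_1-\mu^2Q\zeta_2$ is small.
Let $P'$ be the new value of $\Phi(M)$.
Then \eqref{eq:hand} becomes
\begin{equation}\label{eq:new}
G=P'(f'-M_1')-\mu'^2Q'M_2',
\end{equation}
where $M_1'=M'$ and $M_2'=M'+t^{L_0}\zeta D$.
For small $\zeta$ the pair $(M_1',M_2')$ is still $f'$-positive and of cost less than $\delta$.
A common zero of $P'$ and $\mu'^2Q'$ would be a common zero of $G$ and $tPM_3$. Hence these two polynomials are coprime.

By (A3) and Lemma \ref{lem:wiring} there is a block $X'\in\CB$ with free weights $x\ge0$, extending those of $X$, such that
$$
P_{X'}(t;x)=P',\qquad Q_{X'}(t;x)=Q',\qquad w_s(X')<w_s(X)+3C\kappa+\delta.
$$

\medskip
\emph{Step 4: making all weights positive.}
Choose generic free weights $\tilde x$ on $X'$ which are larger than $x$ in every coordinate.
Let $P_\eps,Q_\eps$ be the polynomials of $X'$ for the free weights $x+\eps(\tilde x-x)$.
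The polynomials $P_\eps$ and $\mu'^2Q_\eps$ are coprime at $\eps=0$ by Step 3.
They are coprime over $\R(\eps)$ because $\varrho(\tilde x)\ne0$ and $P_\eps(0)=1$.
So Lemma \ref{lem:bezout} gives $U_\eps P_\eps+V_\eps\mu'^2Q_\eps=1$.
The error
$$
\Delta_\eps=G-P_\eps(f'-M_1')+\mu'^2Q_\eps M_2'
$$
lies in $\CA_0$ by (A1), and it tends to zero with $\eps$ by \eqref{eq:new}.
Replacing $(M_1',M_2')$ by $(M_1'-U_\eps\Delta_\eps,M_2'-V_\eps\Delta_\eps)$ yields \eqref{eq:stage} for $X',\mu',f'$.
For small $\eps>0$ all weights are positive, while $f'$-positivity and the required strict inequalities persist.
Finally, for each zero $t_j$ of $G$, the polynomial $\eps\mapsto P_\eps(t_j)$ is non-zero at $\eps=1$.
So for all but countably many $\eps$, the functions $P_\eps$ and $G$ have no common zero.
\end{proof}

\begin{proposition}\label{prop:real}
If $\CB$ is adapted to $G$, there are blocks $X_0\subset X_1\subset\cdots$ in $\CB$, each arising from its predecessor by {\rm(A3)}, and a weight on their union $X$ with $w_s(X)<\infty$ and $F_X=F$.
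\end{proposition}

\begin{proof}
Start with Lemma \ref{lem:start}, and obtain $X_k$ from Lemma \ref{lem:step} with $\delta=2^{-k}$.
The costs are summable, so $w_s(X_k)$ is bounded.
On each oriented edge the weights increase to a positive limit, and $w_s(X)<\infty$.
By monotone convergence, $N_m(F_{X_k})\to N_m(F_X)$ for every $m$.
On the other hand $P_{X_k}\to G$, so $N_m(F_{X_k})\to N_m(F)$.
\end{proof}

\section{Regular graphs}

We prove Theorem \ref{thm:main} by constructing an adapted family with $L_0=L$.
All blocks in this section are built from \emph{segments}, which are paths of $p$ edges meeting only at their ends.
Lengths are counted in segments, and all named vertices are ends of segments.

\begin{definition}
A \emph{dumbbell} consists of a \emph{short circuit} of length $m<L$ with $n_m>0$, a disjoint circuit of length $L$, and a path of length $L$ joining them.
The edges of the short circuit are frozen, in such a way that its two orientations have different weights $\alpha,\beta>0$.
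The \emph{factor} of the dumbbell is $(1-\alpha t^m)(1-\beta t^m)$.

Let $\CB$ be the family of blocks of valency $\le3$, with terminals of valency $\le2$, which contain disjoint dumbbells such that
\begin{itemize}
\item the frozen edges are those of the short circuits;
\item every closed geodesic of length less than $L$ stays in a short circuit;
\item the product of the factors is congruent to $G$ modulo $t^L$.
\end{itemize}
\end{definition}

Since $N_1(F)=N_2(F)=0$, a short circuit has $pm\ge3$ edges. So no loops or multiple edges are needed.

\begin{lemma}
The family $\CB$ is adapted to $G$.
\end{lemma}

\begin{proof}
Condition (A1) holds by definition.

(A2). Give weight zero to all edges outside the dumbbells, and to one orientation of each long circuit.
Then $P_X$ is a product over the dumbbells of terms
$$
(1-A)(1-B)(1-\tau t^L)-\tau\tau't^{3L}(A+B-2AB).
$$
Here $A=\alpha t^m$ and $B=\beta t^m$, while $\tau$ is the weight of the long circuit and $\tau'$ is the product of the weights of the joining path in both directions.
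This follows from \eqref{eq:return}, since turning around in the short circuit contributes $\frac A{1-A}+\frac B{1-B}$.
Let $t_0\in\C$.
If $(1-A)(1-B)\ne0$ at $t_0$, take $\tau=0$.
If, say, $A=1$ at $t_0$, then $A+B-2AB=1-B\ne0$, and we take $\tau=\tau'=1$.

(A3). Consider the tree with root $v$ which consists of a ray $v,v_0,v_1,\dots$ and, for each $i\ge0$, a branch $v_i,v_{i,1},\dots,v_{i,8}$.
Attach a copy oriented away from the root at each of $b,a',y,z$, and a copy oriented towards the root at each of $a,b',y,z$.

For a required route of degree $m$, put $i=\lfloor(m-L)/2\rfloor$.
Choose a vertex $v_{i,j}$ in the outgoing tree of its source, and one in the incoming tree of its target.
At most eight routes with a given $i$ begin, or end, at a given node, so different routes can use different vertices.
The two vertices have distance between $i+2$ and $i+9$ from their roots.
Join them by a new path, the \emph{bridge}, so that the total length is $m$.
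The length of the bridge lies between $L-18\ge L/2$ and $L$.

Let $X'$ be the union of $X$ and these routes.
Conditions (W1) and (W2) are clear, and (W3) holds with $C$ depending only on $p$ and $L$.
All valencies are at most three, and $a',b'$ have valency one.
A closed geodesic which crosses no bridge lies in $X$.
One which crosses bridges at least twice has length $\ge L$.
If there is exactly one crossing, both ends of the bridge lie in the same component of the complement of the bridges.
The bridge then belongs to a route $y\to y$ or $z\to z$, and the geodesic runs once along this route, in one of the two directions.
Again its length is at least $L$. So $X'\in\CB$.

(A4). Let $S=\{m<L:n_m>0\}$, which contains $L-1$.
For a large integer $r$ and each $m\in S$, take $r$ dumbbells whose short circuits have length $m$ and weights $\alpha=2x_m/(3r)$, $\beta=x_m/(3r)$.
The product $\Pi_r$ of their factors satisfies
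$$
N_n(\Pi_r)=\sum_{m\in S,\ m|n}mr\,(2^{n/m}+1)\Big(\frac{x_m}{3r}\Big)^{n/m}.
$$
If $n<L$ is not in $S$, then by Definition \ref{def:adm}(ii) none of its divisors is, and $N_n(\Pi_r)=0=n_n$.
For $n\in S$, the term $m=n$ equals $nx_n$.
So we can solve $N_n(\Pi_r)=n_n$ recursively, and we get $x_n=n_n/n+O(1/r)>0$.
Thus $\Pi_r\equiv G\bmod t^L$, and $\Pi_r\to P_\infty$ locally uniformly.
Connect the long circuits in a row by paths of length $L$ attached at distinct vertices of valency two, and choose two further such vertices as terminals.
This is a block in $\CB$ with $P_X(t;0)=\Pi_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}.
If $F$ is admissible, Proposition \ref{prop:real} gives a weighted graph of valency $\le3$ with $F_X=F$ and $w_s(X)<\infty$.
Its fundamental group has infinite rank, since every wiring adds circuits.
Attaching trees makes the graph $(q+1)$-regular and creates no closed geodesics.
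We give the new edges any positive weights whose $s$-th powers are summable.
\end{proof}

{\bf Remark.}
The condition $N_1=N_2=0$ was used only to avoid loops and multiple edges.
If these are allowed, the same construction applies without it.
Compressing $T$ to the edges on closed geodesics then extends the theorem of Boyle and Handelman to infinite spectra: every $F$ satisfying the remaining conditions of Definition \ref{def:adm} is the Fredholm determinant of an infinite irreducible non-negative matrix with summable entries and at most two non-zero entries in each row and column.

\section{The Cayley graph of $\Z^d$}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Only sufficiency remains.
We have $p=2$, $n_1=0$ and $n_m>0$ for $m\ge2$, so we can take $L_0=2$ in Section \ref{sec:iter}.
Let $\CB$ consist of the finite boxes in $\Z^d$ with all sides of length at least two which contain
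$$
a=(c,2,0,\dots,0),\qquad b=(c,0,0,\dots,0),
$$
where $c$ is the largest first coordinate in the box.
No edge is frozen.
Then (A1) holds because there are no closed geodesics of length two, and (A2) holds because $P_X(t;0)=1$.

For (A4) write $P_\infty=\exp(-\sum_{m=2}^{L-1}x_mt^m)$, where $x_m>0$.
A large box contains $r$ circuits with $2m$ edges for each $2\le m<L$, all of them disjoint.
Give one orientation of each of them the weight $x_m/r$, and give all other oriented edges weight zero.
Then $P_X=\prod_m(1-x_mt^m/r)^r$, which tends to $P_\infty$.

For (A3) we translate so that $c=-4$ and use only the first three coordinates, calling the third the height.
Put
$$
z=(0,0,0),\quad y=(2,0,0),\quad a'=(4,2,0),\quad b'=(4,0,0).
$$
A route from $z$ or $y$ rises vertically to a height $j\ge1$, follows a horizontal bridge, descends vertically to height zero, and follows a horizontal tail to its target.
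The table lists the corners of the horizontal paths.
The bridges from $y$ are the mirror images of those from $z$ under $(x_1,x_2)\mapsto(2-x_1,x_2)$.
\begin{center}\small
\begin{tabular}{c|l|l|c}
target&bridge from $z$&tail&degree\\\hline
$z$&$(0,0),(1,0)$&$(1,0),(0,0)$&$j+1$\\
$y$&$(0,0),(0,1),(1,1)$&$(1,1),(2,1),(2,0)$&$j+2$\\
$a$&$(0,0),(-1,0),(-1,2),(1,2)$&$(1,2),(-4,2)$&$j+5$\\
$b'$&$(0,0),(0,-1),(1,-1)$&$(1,-1),(3,-1),(3,0),(4,0)$&$j+3$
\end{tabular}
\end{center}
This provides all required degrees.
The routes $b\to z$ and $a'\to z$, each with $2L$ edges, have the corners
\begin{gather*}
(-4,0,0),\ (-3,0,0),\ (-3,0,2-L),\ (-2,0,2-L),\ (-2,0,0),\ (0,0,0);\\
(4,2,0),\ (4,2,3-L),\ (0,2,3-L),\ (0,0,3-L),\ (0,0,0).
\end{gather*}
The interiors of the bridges are disjoint and avoid the six vertical lines along which routes from $y,z$ rise or descend.
The tails and the last two routes meet each other only in nodes.
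This gives (W1) and (W2).
Each height contributes a bounded number of edges, so (W3) holds with an absolute constant.

Let $X'$ be a box with largest first coordinate $4$ which contains $X$ and the routes, and which extends beyond $X$ in every direction.
Then $X'\in\CB$, so $\CB$ is adapted.
The boxes in Proposition \ref{prop:real} exhaust $\Z^d$, and the theorem follows.
\end{proof}

\section{Prescribing the poles}

In this section $s=1$.

\begin{corollary}\label{cor:poles}
Let $\Psi$ be an entire function with real coefficients and $\Psi(0)=1$ which satisfies Definition {\rm\ref{def:adm}(i)}.
Then there are a weighted cubic graph $X$ and a polynomial $\pi$ of degree five such that $1/Z_X=\pi\Psi$.
The zeros of $\pi$ can be placed in any given neighborhood of zero.
\end{corollary}

\begin{proof}
Let $\pi_0$ be the Taylor polynomial of order two of $1/\Psi$, and put
$$
\pi=\pi_0-(Ru)^3-(Ru)^4-(Ru)^5,\qquad F=\pi\Psi.
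$$
Then $N_1(F)=N_2(F)=0$.
As $R\to\infty$, both $F(u/R)$ and $\pi(u/R)$ tend locally uniformly to $\psi=1-u^3-u^4-u^5$.
This polynomial has a unique zero of least modulus, which is simple and positive, and $N_m(\psi)>0$ for $m\ge3$.
So $(\psi,-u\psi')$ is dominant on a suitable disc, with $L_0=3$.
By Lemma \ref{lem:dom}, the function $F$ is admissible of period one for large $R$, and Theorem \ref{thm:main} applies.
The zeros of $\pi$ are $O(1/R)$.
\end{proof}

\begin{examples}\
\begin{itemize}
\item Let $(u_j)$ be a sequence in $\C\setminus\{0\}$ which, with its multiplicities, is invariant under conjugation. Assume
\begin{equation}\label{eq:log}
\sum_j\frac{\log(2+|u_j|)}{|u_j|}<\infty.
\end{equation}
Since $\int_1^\infty\log(1+r/A)\,r^{-2}dr=\log(1+1/A)+A^{-1}\log(1+A)$, Corollary \ref{cor:poles} applies to $\prod_j(1-u/u_j)$.
So the $u_j$, together with five further points, are the poles of an Ihara zeta function.

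\item The logarithm in \eqref{eq:log} cannot be dropped.
A Fredholm determinant is the product $\prod_j(1-u/u_j)$ over its zeros \cite{Simon}.
If all but finitely many of them are negative, then Definition \ref{def:adm}(i) and the integral above force \eqref{eq:log}.
Thus no finite modification of the sequence $u_j=-j\log^2j$ is the sequence of poles of an Ihara zeta function, although $\sum1/|u_j|<\infty$.

\item Riemann's function $\xi(\frac12+\sqrt u)/\xi(\frac12)$ is entire of order $\frac12$, so Corollary \ref{cor:poles} applies to it.
It also applies to the numerator of the Hasse--Weil zeta function of any curve over a finite field.
The construction uses no information on the arguments of the zeros, so it has no bearing on the Riemann hypothesis.

\item Graphs with infinitely many independent circuits can have rational zeta functions.
There is a cubic graph with fundamental group of infinite rank and $Z(u)=(1-u^3)^{-1}$.
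For $d\ge3$ there is a weight on $\Z^d$ with $Z(u)=(1-u^4-u^6)^{-1}$.
\end{itemize}
\end{examples}

\end{document}
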